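\documentclass[10pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lra}{\longrightarrow}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\SStab}{\mathbf{Stab}}
\newcommand{\AAut}{\mathbf{Aut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Realisation of algebraic groups as automorphism groups}
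\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group scheme of finite type over a field $F$. Let $S$ be its largest anti-affine subgroup, and let $A$ be the largest abelian subvariety of $\overline G$. We prove that $G$ is the automorphism group scheme of a smooth projective geometrically connected $F$-variety exactly when $\Aut_{gp}(A)$ is finite and $\Hom_{gp}(\overline S/A,A)=0$. This was known for abelian varieties and for linear groups. For projective geometrically integral varieties, the first condition alone is necessary and sufficient. For proper ones, no condition is needed. We also show that every connected $G$ is the neutral component of the automorphism group scheme of a smooth projective variety.

\medskip
\noindent\textsc{R\'esum\'e.} Sur un corps quelconque, nous d\'eterminons les sch\'emas en groupes de type fini qui sont le sch\'ema en groupes des automorphismes d'une vari\'et\'e g\'eom\'etriquement int\`egre, selon que celle-ci est suppos\'ee projective et lisse, projective, ou seulement propre.
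\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The automorphisms of a proper variety $X$ over a field $F$ form a group scheme $\AAut(X)$, locally of finite type (\cite{MO}, Theorem 3.7). Which group schemes $G$ of finite type arise in this way, with $X$ smooth and projective? This is Question 1.1 of \cite{F2}, and the answer is known for two classes of groups. An abelian variety $A$ arises if and only if $\Aut_{gp}(\overline A)$ is finite. This is due to Lombardo and Maffei \cite{LM} over $\mathbb C$, to Blanc and Brion \cite{BB} over algebraically closed fields, and to Florence \cite{F1} over all fields. Every linear algebraic group arises, by a later theorem of Florence \cite{F2}.

For other groups, the known results concern the neutral component. Brion and Schr\"oer \cite{BS} prove that every connected $G$ is $\AAut^0(X)$ for some projective geometrically integral $X$. They leave open whether $X$ can be taken smooth in positive characteristic. They also pose the problem of realising $G$ as the full group $\AAut(X)$, with $X$ proper and geometrically integral, and they observe that projective varieties do not suffice.

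We answer these questions for every $F$ and every $G$, which may be non-reduced, disconnected and non-affine. The answers are Theorems \ref{main} and \ref{main2}.

\subsection{Sketch of our construction.}
Let $S$ be the largest anti-affine subgroup of $G$. We choose an affine subgroup $H\subset G$ such that $G=S\cdot H$, and such that $B:=G/H$ is an abelian variety. We then choose a smooth projective rational variety $Y$ with $\AAut(Y)=H$, and form the bundle
\[\alpha: X_0:=G\times^H Y\lra B.\]
The torsor $G\to B$ is the bundle of frames of $\alpha$, so automorphisms of $X_0$ act on $G$. It follows that, modulo $G$, they all have the shape
\[x\mapsto \varphi(\alpha(x))\cdot x,\qquad \varphi\in\Hom_{gp}(\overline B,\overline S).\]
When the conditions of Theorem \ref{main} hold and $H$ contains enough torsion of $S$, only $\varphi=0$ occurs. When they fail, automorphisms of this shape are unavoidable on a smooth projective variety. We can then remove them by pinching $X_0$ along a $G$-stable subscheme, in a way that is incompatible with $\alpha$.

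Several ingredients come from earlier work. For abelian varieties, associated bundles and torsion subgroups are used in this way in \cite{LM} and \cite{BB}; see also \cite{F1}, and \cite{B5} for related computations on almost homogeneous varieties. The existence of $Y$ is the main theorem of \cite{F2}. We need a refinement of it, for which we give a short proof, based on Florence's idea of blowing up a Veronese variety and a linear subspace. Gluing along a translation goes back to Raynaud (\cite{R}, XIII 3.1; see \cite{B2}, Section 6), and our projective gluing imitates degenerations of polarised abelian varieties.

\section{Notation.}

\subsection{Geometry over $F$.}
We fix an algebraic closure $\overline F$ of $F$, and a bar denotes extension of scalars to $\overline F$. Varieties are separated $F$-schemes of finite type, and algebraic groups are group schemes of finite type. Subgroups, kernels, intersections and stabilisers (written $\SStab$) are scheme-theoretic. Formulas involving points are identities of functors of points. Modules over algebraic groups are finite-dimensional unless otherwise stated, and $\P(V)$ is the space of lines in $V$. We write $\Hom_{gp}$ and $\Aut_{gp}$ for abstract groups of homomorphisms and automorphisms of algebraic groups.

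We use \emph{Blanchard's Lemma} (\cite{B4}, Theorem 7.2.1): if $f:X\to X'$ is a proper morphism of varieties with $f_*\cO_X=\cO_{X'}$, then an action of a connected algebraic group on $X$ descends uniquely to $X'$.

\subsection{Algebraic groups.}\label{groups}
An algebraic group $S$ is \emph{anti-affine} if $\cO(S)=F$. We need the following results, valid for any algebraic group $G$ over $F$.
\begin{enumerate}
\item[(G1)] There is a largest anti-affine subgroup $S=G_{ant}$. It is smooth, connected, normal in $G$ and central in $G^0$. Its formation commutes with field extensions, and $G/S$ is affine (\cite{B4}, Theorem 1).
\item[(G2)] There is an affine normal subgroup $N\subset G$ with $G/N$ proper (\cite{B4}, Theorem 2).
\item[(G3)] If $G'\subset G$ is a normal subgroup with $G/G'$ finite, then $G=G'\cdot\Gamma$ for some finite subgroup $\Gamma$ (\cite{B3}, Theorem 1.1).
\item[(G4)] In positive characteristic, $\overline S$ is a semi-abelian variety (\cite{B1}, Proposition 2.2).
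\end{enumerate}
Every abelian subvariety of $\overline G$ lies in the commutative group $\overline S$, so there is a largest one.

\subsection{Associated bundles.}
Let $H\subset G$ be a subgroup, and let $Y$ be a projective $H$-variety with an ample linearised line bundle. By descent, $G\times^HY:=(G\times Y)/H$ is a $G$-variety, projective over $G/H$. Its points are written $[g,y]$. Linearised line bundles on $Y$ and on $G\times^HY$ correspond to each other. A $G$-variety with an equivariant morphism to $G/H$ is the bundle associated with its fibre over the base point.

\subsection{Abelian varieties.}
The dual of an abelian variety $B$ is $B^\vee=\Pic^0_B$. A line bundle $M$ on $B$ defines a homomorphism
\[\lambda_M:B\lra B^\vee,\qquad b\mapsto t_b^*M\otimes M^{-1},\]
where $t_b$ is translation by $b$. It vanishes exactly when $M$ is algebraically trivial, and it is an isogeny when $M$ is ample.

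\section{Statement of the theorems.}

In both theorems, $G$ is an algebraic group over a field $F$, we put $S:=G_{ant}$, and $A$ is the largest abelian subvariety of $\overline G$.

\begin{thm}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[1)] The group $\Aut_{gp}(A)$ is finite, and $\Hom_{gp}(\overline S/A,A)=0$.
\item[2)] $G\simeq\AAut(X)$ for some smooth projective geometrically connected $F$-variety $X$.
\item[3)] $G\simeq\AAut(X)$ for some geometrically integral $F$-variety $X$, which is either smooth and proper, or geometrically normal and projective.
\end{enumerate}
\end{thm}

If $G$ is an abelian variety, then $\overline S=A$, and we recover the theorem of \cite{F1}. If $G$ is linear, then $S=0$, and we recover that of \cite{F2}.

\begin{thm}\label{main2}\hfill
\begin{enumerate}
\item[a)] There is always a smooth projective geometrically connected $F$-variety $X$ such that $G$ is isomorphic to an open subgroup of $\AAut(X)$. In particular, $G^0\simeq\AAut^0(X)$.
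\item[b)] There is a projective geometrically integral $F$-variety $X$ with $G\simeq \AAut(X)$ if and only if $\Aut_{gp}(A)$ is finite.
\item[c)] There is always a proper geometrically integral $F$-variety $X$ with $G\simeq\AAut(X)$.
\end{enumerate}
\end{thm}

\begin{ex}
Let $E$ be an elliptic curve, and let $S_1$ be the extension of $E$ by $\G_m$ given by a non-torsion point of $E^\vee(F)$. Then $S_1$ is anti-affine, and $\overline S_1$ has no non-zero abelian subvariety. Among geometrically integral varieties, $S_1\times S_1$ is realised by a smooth projective one. The group $E\times S_1$ is realised by a projective one, but not by a smooth one. The group $E\times E$ is realised by a proper one, but not by a projective one.
\end{ex}

\begin{rem}
The varieties constructed for b) and c) are not normal. We do not determine the groups realised by normal proper varieties that are neither smooth nor projective.
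\end{rem}

The implication $2)\Rightarrow3)$ is trivial. Section \ref{secsuff} proves $1)\Rightarrow2)$ and a). Section \ref{secnec} proves $3)\Rightarrow1)$ and the necessity in b). Section \ref{secsing} proves the remaining assertions.

\section{Auxiliary results.}

\subsection{Blowups.}
The next lemma is a variant of results in Sections 5 and 6 of \cite{F2}.

\begin{lem}\label{blowup}
Let $Z\subset\P^N$ be a non-empty smooth closed subvariety of dimension $d$, not necessarily equidimensional, with $N>2d+2$. Let $\sigma:Y\to\P^N$ be its blowup. Then the natural homomorphism
\[\SStab_{\PGL_{N+1}}(Z)\lra\AAut(Y)\]
is an isomorphism.
\end{lem}

\begin{proof}
We may assume $F=\overline F$. The homomorphism is a monomorphism, since $\sigma$ is birational. It suffices to show that its image contains $\AAut^0(Y)$ and all rational points. Let $E\subset Y$ be the exceptional divisor.

By Blanchard's Lemma, $\AAut^0(Y)$ acts on $\P^N$, and $\sigma$ is equivariant. The usual charts show that $\Omega^1_{Y/\P^N}$ is a locally free $\cO_E$-module of positive rank. Its annihilator is therefore the ideal of $E$. Annihilators of coherent sheaves and schematic images commute with flat base change. Hence $\AAut^0(Y)$ stabilises $E$, and also its image $Z$, as required.

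Now let $f$ be an automorphism of $Y$. Suppose that a component $E'$ of $f^{-1}(E)$ is not contained in $E$. Then $\sigma(E')$ is a hypersurface. Pick a point outside $Z\cup\sigma(f^{-1}(E))$. Since $N>2d+2$, a general linear subspace $\Lambda$ of dimension $d+2$ through this point misses $Z$. We view $\Lambda$ inside $Y$. The morphism $\sigma f:\Lambda\to\P^N$ is injective near the chosen point. A non-constant morphism from a projective space is finite, so this one is. But it sends $\Lambda\cap E'$, of dimension $\geq d+1$, into $Z$. This is a contradiction.

Applying the same argument to $f^{-1}$, we see that $f$ restricts to an automorphism of $\P^N-Z$. Since $Z$ has codimension $\geq2$, this open set has the same Picard group as $\P^N$, and $\cO(1)$ has the same sections on it. So $f$ is induced by a linear automorphism, which preserves $Z$.
\end{proof}

\subsection{Linear algebraic groups.}
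We now refine \cite{F2}, Theorem 2.1. The subvariety $\P(V)$ will be needed only in Section \ref{secsing}.

\begin{prop}\label{linear}
Let $H$ be an affine algebraic group over $F$, and let $V\neq 0$ be an $H$-module. There is a smooth projective geometrically connected rational $H$-variety $Y$ with the following properties.
\begin{enumerate}
\item The action gives an isomorphism $H\simeq\AAut(Y)$.
\item $Y$ contains $\P(V)$ as an $H$-stable closed subvariety of codimension $\geq 2$.
\item There is a very ample linearised line bundle $L$ on $Y$ whose restriction to $\P(V)$ is the linearised bundle $\cO(k)$, for some $k\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first write $H$ as an intersection of stabilisers. Choose a faithful $H$-module $U\supset V$, of dimension $n$, and put
\[U_1:=\End(U)\oplus F\simeq U^n\oplus F.\]
The group $\GL(U)$ acts by left multiplication on $\End(U)$ and trivially on $F$. This identifies it with the common stabiliser, in $\PGL(U_1)$, of the summand $F$, the $n$ summands $U$, and the diagonal of $U^n$. Moreover, $\GL(U)$ is a stable open subset of the affine chart $\End(U)\subset\P(U_1)$, on which it acts by left translations. The stabiliser in $\GL(U)$ of the schematic closure of $H$ in $\P(U_1)$ is therefore $H$. We have found closed subschemes $T_1,\ldots,T_r\subset\P(U_1)$ whose common stabiliser in $\PGL(U_1)$ is $H$.

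Choose $m\geq1$ such that each $T_i$ is cut out by forms of degree $m$. Put $W_0:=H^0(\P(U_1),\cO(m))^\vee$, and let $V_i\subset W_0$ be the annihilator of the forms vanishing on $T_i$. Then $V_i$ and $T_i$ have the same stabiliser in $\PGL(U_1)$. The $\GL(U)$-module $W_0^\vee$ consists of the polynomials of degree $\leq m$ on $\End(U)$. So $\End(U)$ is a direct summand of $W_0$, and we may view $V$ as an $H$-submodule of $W_0$.

By a theorem of Poonen \cite{P}, there is a smooth projective geometrically connected $F$-curve $C$ of genus $3$ such that $\overline C$ has no non-trivial automorphism. For $e\geq2$, embed $C$ in $\P(W_1)$, where $W_1:=H^0(C,\omega_C^e)^\vee$. The $e$-th powers of a basis of $H^0(C,\omega_C)$ have no common zero. They define a subspace of $W_1$ of codimension $\leq 3$, whose projectivisation misses $C$. For $e$ large, choose independent vectors $w_0,\ldots,w_r$ in this subspace.

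Put $W:=W_0\otimes W_1$, with $H$ acting on the first factor. In $\P(W)$, consider
\[Z_1:=\P(U_1)\times C,\qquad Z_2:=\P\Big(\bigoplus_{i=1}^rV_i\otimes w_i\Big),\qquad \P(V)=\P(V\otimes w_0).\]
Here $Z_1$ is embedded by the complete linear system of $\cO(m)\boxtimes\omega_C^e$, so its geometric points are pure tensors with second factor on $C$. By the choice of the $w_i$, these three subvarieties are pairwise disjoint. Set $Z:=Z_1\sqcup Z_2$.

We claim that $\SStab_{\PGL(W)}(Z)=H$. An automorphism of $\overline Z_1$ permutes the fibres of the projection to $\overline C$, and it induces the identity of $\overline C$. It is thus given by a morphism $\overline C\to\PGL(\overline U_1)$, which is constant. Also, all vector fields on $Z_1$ come from $\P(U_1)$. As $\PGL(U_1)$ is smooth, we get $\AAut(Z_1)=\PGL(U_1)$.

This group acts on $\P(W)$, so the restriction map $\SStab_{\PGL(W)}(Z_1)\to\AAut(Z_1)$ has a section. It is also injective. Indeed, let $R$ be an $F$-algebra. An element of $\GL(W)(R)$ acting trivially on $Z_{1,R}$ acts on $W^\vee\otimes R=H^0(Z_{1,R},\cO(1))$ through an automorphism of $\cO(1)$, that is, by a scalar. Hence $\SStab_{\PGL(W)}(Z_1)=\PGL(U_1)$. In this group, the stabiliser of $Z_2$ is the common stabiliser of the $V_i$, which is $H$. Finally, $Z_1$ and $Z_2$ are geometrically connected and not geometrically isomorphic, so the stabiliser of $Z$ preserves each of them. The claim follows.

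The dimensions of $Z$ and $V$ do not depend on $e$, while $\dim W$ tends to infinity with $e$. For $e$ large, Lemma \ref{blowup} shows that $Y:=\Bl_Z(\P(W))$ satisfies (1), and (2) is clear. For (3), take $L:=\sigma^*\cO(k)\otimes\cO_Y(-E)$, where $E$ is the exceptional divisor and $k$ is large.
\end{proof}

\subsection{Non-affine groups.}
\begin{lem}\label{supplement}
Let $G$ be an algebraic group, let $S=G_{ant}$, and let $n\geq1$ be invertible in $F$. There is an affine subgroup $H\subset G$, containing $S[n]$, such that $G=S\cdot H$ and $S/(S\cap H)\simeq G/H$ is an abelian variety.
\end{lem}

\begin{proof}
Take $N$ as in (G2). The group $G/(S\cdot N)$ is both affine and proper, hence finite. By (G3), we have $G=S\cdot N\cdot\Gamma$ with $\Gamma$ finite. The subgroup $S[n]$ is finite, because multiplication by $n$ is \'etale on $S$, and it is normal in $G$. So $H:=N\cdot S[n]\cdot\Gamma$ is an affine subgroup with $G=S\cdot H$. The group $S/(S\cap H)\simeq G/H$ is smooth and connected. It is proper, because $G/N$ surjects onto it.
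\end{proof}

\begin{lem}\label{twist}
Let a commutative algebraic group $S$ act on a variety $X$. Let $\rho:S\to B$ be a homomorphism to an abelian variety, and let $\alpha:X\to B$ be a morphism with $\alpha(s\cdot x)=\rho(s)+\alpha(x)$. Let $\varphi:B\to S$ be a homomorphism such that $u:=\Id+\varphi\rho$ is an automorphism of $S$. Then
\[f_\varphi(x):=\varphi(\alpha(x))\cdot x\]
defines an automorphism of $X$, and $f_\varphi(s\cdot x)=u(s)\cdot f_\varphi(x)$.
\end{lem}

\begin{proof}
The last formula is immediate. For any two homomorphisms $\varphi,\psi:B\to S$, we have $f_\varphi\circ f_\psi=f_{\varphi+\psi+\varphi\rho\psi}$. Since $u\varphi=\varphi+\varphi\rho\varphi$, it follows that $f_{-u^{-1}\varphi}$ is a two-sided inverse of $f_\varphi$.
\end{proof}

\section{Proof of the implication $1)\Rightarrow2)$.}\label{secsuff}

Until the last paragraph of this section, $G$ is arbitrary.

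\subsection{Construction of $X_0$.}\label{construction}
If $\Aut_{gp}(A)$ is finite, choose $n$ invertible in $F$ such that this group acts faithfully on $A[n]$. This is possible because torsion points of order invertible in $F$ are dense in $A$. Otherwise, put $n=1$. Fix $H$ as in Lemma \ref{supplement}, and set
\[K:=S\cap H,\qquad \rho:S\lra B:=S/K=G/H,\]
\[\Phi:=\{\varphi\in\Hom_{gp}(\overline B,\overline S)\ :\ \Id+\varphi\rho\in\Aut_{gp}(\overline S)\}.\]
Every $\varphi\in\Phi$ takes values in $A$. If $\rho\varphi=0$, then $\varphi=0$, because $K$ is affine.

\begin{lem}\label{trivialonA}
If $\Aut_{gp}(A)$ is finite, then $\varphi\rho$ vanishes on $A$ for every $\varphi\in\Phi$. If condition 1) holds, then $\Phi=\{0\}$.
\end{lem}

\begin{proof}
The automorphism $\Id+\varphi\rho$ of $\overline S$ restricts to an automorphism of $A$. It is trivial on $A[n]\subset\overline K$, hence on $A$. So $\varphi\rho$ comes from $\Hom_{gp}(\overline S/A,A)$. If this group vanishes, then $\varphi=0$, since $\rho$ is faithfully flat.
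\end{proof}

Pick an $H$-module $V\neq0$, and let $Y$ and $L$ be given by Proposition \ref{linear}. Define
\[\alpha:X_0:=G\times^HY=S\times^KY\lra B.\]
After the faithfully flat base change $G\to B$, the morphism $\alpha$ becomes the projection $G\times Y\to G$. Hence $X_0$ is smooth, projective and geometrically connected, and $\alpha_*\cO_{X_0}=\cO_B$. By Lemma \ref{twist}, each $\varphi\in\Phi$ gives an automorphism $f_\varphi$ of $\overline X_0$.

\subsection{Computation of $\AAut(X_0)$.}
\begin{prop}\label{autX0}
The action $\tau:G\to\AAut(X_0)$ is an open immersion. Every automorphism of $\overline X_0$ is of the form $\tau(g)\circ f_\varphi$, with $g\in G(\overline F)$ and $\varphi\in\Phi$.
\end{prop}

\begin{proof}
We may assume $F=\overline F$. Since $Y$ is rational, all morphisms $Y\to B$ are constant. As $\alpha_*\cO_{X_0}=\cO_B$, every automorphism of $X_0$ descends to $B$. By Blanchard's Lemma, so does the action of $\AAut^0(X_0)$. Therefore the whole group scheme $\AAut(X_0)$ acts on $B$, and $\alpha$ is equivariant.

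Consider the sheaf of pairs $(b,\iota)$, where $b$ is a point of $B$ and $\iota$ is an isomorphism from $Y$ onto $\alpha^{-1}(b)$. It is a torsor over $B$ under $\AAut(Y)=H$. The map
\[g\mapsto\big(gH,\ y\mapsto[g,y]\big)\]
is a morphism of $H$-torsors from $G$ to this sheaf, hence an isomorphism. Now $\AAut(X_0)$ acts on such pairs by composition. So, for any $F$-algebra $R$, each $f\in\AAut(X_0)(R)$ induces an automorphism $\tilde f$ of the $R$-scheme $G_R$ such that
\begin{equation}\label{frame}
f([g,y])=[\tilde f(g),y],\qquad \tilde f(gh)=\tilde f(g)h\quad(h\in H).
\end{equation}
For $f=\tau(g)$, the map $\tilde f$ is left translation by $g$. Thus $f\mapsto\tilde f(1)$ is a retraction of $\tau$, and $\tau$ is a closed immersion.

Let $R$ be a finite local $F$-algebra, and let $f\in\AAut(X_0)(R)$ satisfy $\tilde f(1)=1$. We claim that $f=f_\varphi$ for some $\varphi\in\Phi$. The composite
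\[S_R\xrightarrow{\ \tilde f\ }G_R\lra(G/S)_R\]
is constant, because its target is affine and $\cO(S_R)=R$. The same holds for $f^{-1}$. Hence $\tilde f$ restricts to an automorphism $u$ of the scheme $S_R$, with $u(0)=0$. By \eqref{frame}, the morphism $u-\Id$ is invariant under translation by $K$. So $u=\Id+\psi\rho$, for a morphism $\psi:B_R\to S_R$ with $\psi(0)=0$.

Let $\varphi:B\to S$ be the reduction of $\psi$. It is a homomorphism, by the rigidity lemma. The difference $\psi-\varphi_R$ has a single point as its topological image, so it factors through an affine open subset. Since $\cO(B_R)=R$, it is constant, hence zero. Thus $u=(\Id+\varphi\rho)_R$ and $\varphi\in\Phi$. By \eqref{frame}, $f$ and $f_\varphi$ agree after composition with the faithfully flat morphism $(S\times Y)_R\to X_{0,R}$. This proves the claim.

Consequently, every $f\in\AAut(X_0)(R)$ can be written $\tau(g)\circ f_\varphi$, with $g=\tilde f(1)\in G(R)$ and $\varphi\in\Phi$. Taking $R=F$ gives the second assertion. If $f$ reduces to the identity, then $g$ reduces to $1$. In that case $f_\varphi=\Id$, and $f=\tau(g)$. So the closed immersion $\tau$ induces an isomorphism of completed local rings at the identity. By homogeneity, it is an open immersion.
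\end{proof}

This proves Theorem \ref{main2} a). Under condition 1), Lemma \ref{trivialonA} shows that the open immersion $\tau$ is surjective. Hence $G\simeq\AAut(X_0)$, and $1)\Rightarrow2)$ is proved.

\section{Proof of the implication $3)\Rightarrow1)$.}\label{secnec}

We may assume $F=\overline F$. Let $X$ be a proper integral variety with $\AAut(X)=G$. Since $G^0$ centralises $S$, we have the following property.
\begin{enumerate}
\item[$(*)$] Only finitely many automorphisms of $S$, or of $A$, are induced by conjugation by automorphisms of $X$.
\end{enumerate}
We adapt the argument of \cite{LM} and \cite{BB}. In this section, $\alpha$, $\rho$ and $B$ are unrelated to Section \ref{secsuff}.

\subsection{Finiteness of $\Aut_{gp}(A)$.}
Assume that $X$ is projective, or smooth. There is then an isogeny $\rho:A\to B$, and a morphism $\alpha:X\to B$ with $\alpha(a\cdot x)=\rho(a)+\alpha(x)$. For $X$ smooth, this is the theorem of Nishi and Matsumura, recalled in Section \ref{secondcond}.

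For $X$ projective, we argue as in \cite{B2}. Let $L$ be an ample line bundle, and write $o_x:A\to X$ for the orbit map of $x$. Fix $x_0\in X(F)$. Its stabiliser in $A$ acts faithfully on a large infinitesimal neighbourhood of $x_0$. So this stabiliser is affine, hence finite, and $M:=o_{x_0}^*L$ is ample. Since $o_{a\cdot x}=o_x\circ t_a$, we can take
\[B:=A^\vee,\qquad \rho:=\lambda_M,\qquad \alpha(x):=o_x^*L\otimes M^{-1}.\]

Choose $m\geq1$ and $\mu:B\to A$ with $\mu\rho=m\,\Id$. The automorphisms of $A$ that are congruent to $\Id$ modulo $m\End_{gp}(A)$ form a subgroup of finite index in $\Aut_{gp}(A)$. Each of them has the form $\Id+\varphi\rho$, so it is induced by an automorphism of $X$, by Lemma \ref{twist}. By $(*)$, the group $\Aut_{gp}(A)$ is finite. This also proves the necessity in Theorem \ref{main2} b).

\subsection{Vanishing of $\Hom_{gp}(S/A,A)$.}\label{secondcond}
We use the following theorem. Suppose that a smooth connected algebraic group acts faithfully on an integral variety $X$, which is either smooth, or normal and quasi-projective. Then $X$ has an equivariant morphism to an abelian variety, which is the quotient of the group by an affine subgroup. The smooth case is due to Nishi and Matsumura (\cite{Ma}; see \cite{B2}, Section 1), and the normal case is \cite{B2}, Theorem 2.

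Under condition 3), we thus get a quotient $\rho:S\to B$ with affine kernel, and an equivariant morphism $\alpha:X\to B$. Let $\theta:S\to A$ be a homomorphism vanishing on $A$. The group $\theta(\Ker\rho)$ is affine and proper, hence finite. So a positive multiple $m\theta$ factors through $\rho$. Since $\theta^2=0$, the maps $\Id+lm\theta$, for $l\in\mathbb Z$, are automorphisms of $S$. By Lemma \ref{twist}, they are all induced by automorphisms of $X$. By $(*)$, some positive multiple of $\theta$ vanishes. As $\theta(S)$ is an abelian variety, we get $\theta=0$. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{main2} b) and c).}\label{secsing}

We return to the notation of Section \ref{construction}. The module $V$ is still to be chosen. Put $H_1:=H\cap G^0$. This normal subgroup of $H$ contains $K$ and centralises $S$. The action of $H$ on $B=G/H$ is induced by conjugation on $S$. It is therefore an action by group automorphisms, through the finite \'etale group $H/H_1$. Fix a very ample $H$-linearised line bundle $M$ on $B$, for instance a power of the pullback of an ample bundle on the quotient of $B$ by this finite group.

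\subsection{Pinching.}
A \emph{gluing datum} consists of the following objects:
\begin{enumerate}
\item a finite faithfully flat equivariant morphism $q:D'\to D$ of non-empty projective $G$-varieties;
\item equivariant morphisms $\beta:D'\to B$ and $\gamma:D\to B$, where we do not require $\beta=\gamma q$;
\item a $G$-linearised line bundle $\mathcal M$ on $D'$, which is very ample on $D'_0:=\beta^{-1}(0)$.
\end{enumerate}

\begin{prop}\label{pinch}
A gluing datum gives rise to a proper geometrically integral $G$-variety $X$ with the following properties.
\begin{enumerate}
\item[(i)] Suppose that $0$ is the only $\varphi\in\Phi$ for which $\rho\varphi\beta:\overline{D'}\to\overline B$ factors through $q$. Then $G\simeq\AAut(X)$.
\item[(ii)] If $\mathcal M\otimes\beta^*M$ is the pullback of a line bundle on $D$, then $X$ is projective.
\end{enumerate}
\end{prop}

\begin{proof}
Build $X_0$ from $V:=H^0(D'_0,\mathcal M)^\vee$. The equivariant embeddings $D'_0\subset\P(V)\subset Y$ identify $D'=G\times^HD'_0$ with a closed $G$-stable subscheme of $X_0$, of codimension $\geq2$. We have $\alpha_{|D'}=\beta$. The line bundle $\cL$ on $X_0$ associated with $L$ restricts to $\mathcal M^k$ on $D'$.

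Since $X_0$ and $D$ are projective, Th\'eor\`eme 5.4 of \cite{Fe} shows that the pushout $X:=X_0\sqcup_{D'}D$ is a scheme. It contains $D$ as a closed subscheme. The morphism $\nu:X_0\to X$ is finite and surjective, and it is an isomorphism over $X-D$. The sheaf $\cO_X\subset\nu_*\cO_{X_0}$ consists of the functions whose restriction to $D'$ comes from $D$. This description commutes with base change to any $F$-scheme. So $G$ acts on $X$, and $X$ is geometrically integral. It is of finite type by the Artin--Tate lemma, and it is proper because $X_0$ is.

(i) Let $j:X^{sm}\to X$ be the inclusion of the smooth locus. The finite birational morphism $\nu$ is an isomorphism over $X^{sm}$, and the complement of $\nu^{-1}(X^{sm})$ lies in $D'$. As $D'$ has codimension $\geq 2$, we get
\[\nu_*\cO_{X_0}=j_*\cO_{X^{sm}}.\]
This equality persists after base change to any $F$-algebra $R$. An $R$-automorphism of $X_R$ preserves $X^{sm}_R$, which is the smooth locus over $R$. It therefore lifts canonically to $X_{0,R}$. We obtain a monomorphism $\AAut(X)\to\AAut(X_0)$, whose composite with $G\to\AAut(X)$ is $\tau$. Hence $G\to\AAut(X)$ is a base change of $\tau$, and it is an open immersion by Proposition \ref{autX0}.

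It remains to check surjectivity on $\overline F$-points. Let $f$ be an automorphism of $\overline X$. After composing with an element of $G(\overline F)$, we may assume that $f$ lifts to $f_\varphi$, for some $\varphi\in\Phi$. For $x\in\overline{D'}$, we then have
\[f(q(x))=\varphi(\beta(x))\cdot q(x).\]
As $q$ is faithfully flat, $f$ maps $\overline D$ into itself. Applying $\gamma$ gives $\rho\varphi\beta=(\gamma f-\gamma)\circ q$. By assumption, $\varphi=0$, so $f=\Id$.

(ii) We first show that $\cL\otimes\alpha^*M$ is ample, working over $\overline F$. Since $K$ is commutative, the $K$-module $H^0(Y,L)$ has a stable complete flag. So the vector bundle $\mathcal E:=\alpha_*\cL=S\times^KH^0(Y,L)$ is an iterated extension of translation-invariant line bundles, and these are algebraically trivial. Thus $\mathcal E\otimes M$ is an iterated extension of ample line bundles, hence ample (\cite{Ha}, Corollary 3.4). Now $X_0$ embeds in the projective bundle of quotients of $\mathcal E\otimes M$, and the tautological bundle restricts to $\cL\otimes\alpha^*M$. This proves ampleness.

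Hence $\cL\otimes\alpha^*M^k$ is ample on $X_0$. Its restriction to $D'$ is $(\mathcal M\otimes\beta^*M)^k$, which comes from $D$. By \cite{Fe}, Th\'eor\`eme 2.2, it is then the pullback of a line bundle on $X$. The latter is ample, because $\nu$ is finite and surjective.
\end{proof}

\subsection{Proper varieties.}
Take $D:=B\times B$, with the diagonal action of $G$, and $\gamma:=\pr_1$. Let $D':=D\sqcup D$, let $q$ be the identity on each copy, and let $\beta:=\pr_1\sqcup\pr_2$. Then $D'_0=B\sqcup B$, and we let $\mathcal M$ correspond to the bundle $M$ on each copy.

If $\rho\varphi\beta$ factors through $q$, then $\rho\varphi(x)=\rho\varphi(y)$ for all $x,y\in\overline B$. So $\rho\varphi=0$, and $\varphi=0$. Proposition \ref{pinch} (i) now gives Theorem \ref{main2} c).

\subsection{Projective varieties.}
To keep $X$ projective, we glue only along translations whose effect on $M$ can be cancelled by a linearised line bundle. The next lemma supplies enough such bundles.

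\begin{lem}\label{finite}
There is a finite $H$-scheme $\Delta$ on which $K$ acts trivially, and an $H$-linearised line bundle $\cN_0$ on $\Delta$, such that $K$ acts on $H^0(\Delta,\cN_0)$ with finite kernel.
\end{lem}

\begin{proof}
A solution over $\overline F$ is defined over a finite extension of $F$. Viewing it as an $F$-scheme gives a solution over $F$, since this can only shrink the kernel. So we may assume $F=\overline F$.

Among the pairs $(\Delta,\cN_0)$ with $K$ acting trivially on $\Delta$, choose one for which the kernel $K_1$ of the action of $K$ on $H^0(\Delta,\cN_0)$ is minimal. Taking disjoint unions, we see that $K_1$ acts trivially on the sections of every such pair. If $K_1$ is not finite, it contains a subgroup $T$ isomorphic to $\G_m$ or $\G_a$. In each case, we construct a pair on whose sections $T$ acts non-trivially.

Suppose $T\simeq\G_m$. In a faithful $H_1$-module, pick a weight space of $T$ with non-zero weight. It is $H_1$-stable, because $T$ is central in $H_1$. Its determinant is a character $\chi$ of $H_1$ that is non-trivial on $T$. Take $\Delta:=H/H_1$, and let $\cN_0$ be the line bundle associated with $\chi$.

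Suppose $T\simeq\G_a$. By (G4), the characteristic is zero. So $K$ is the product of a diagonalisable group and a vector group, and there is a homomorphism $\xi:K\to\G_a$ that is non-zero on $T$. The subgroup $K$ is normal in $H$, so $H/K$ is affine. The $\G_a$-torsor over $H/K$ obtained from $H$ by pushout along $\xi$ is therefore trivial. This yields $v\in\cO(H)$ with
\[v(hk)=v(h)+\xi(k)\qquad(h\in H,\ k\in K).\]
Let $V'\subset\cO(H)$ be the finite-dimensional module generated by $1$ and $v$ under right translations. As $K$ is normal, it acts trivially on $V'/F$, whereas $T$ acts non-trivially on $V'$. Let $\Delta$ be the first infinitesimal neighbourhood of the fixed point $[1]\in\P(V')$, and let $\cN_0:=\cO(1)_{|\Delta}$. Then $\cO(\Delta)=F\oplus(V'/F)^\vee$ and $H^0(\Delta,\cN_0)=V'^\vee$, so this pair has the required property.
\end{proof}

Assume from now on that $\Aut_{gp}(A)$ is finite. Take $(\Delta,\cN_0)$ as in Lemma \ref{finite}. Add to $\Delta$ an isolated rational point $z_0$, with trivial action and trivial linearised bundle. Put
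\[q:D':=G\times^H\Delta=B\times\Delta\lra D:=B,\qquad\gamma:=\Id.\]
On $B\times\Delta$, the group $S$ translates the first factor, and $H$ acts diagonally.

Let $\cN$ be the $G$-linearised line bundle on $D'$ associated with $\cN_0$. Since $\Pic(\Delta)=0$, line bundles on $B\times\Delta$ are classified by morphisms $\Delta\to\Pic_B$. The geometric fibres of $\cN$ over $\Delta$ are translation-invariant. So $\cN$ is classified by a morphism
\[c:\Delta\lra B^\vee,\qquad c(z_0)=0.\]
The morphisms $c$ and $\lambda:=\lambda_M$ are $H$-equivariant, because $\cN$ and $M$ are $H$-linearised. Choose $e\geq1$ and an isogeny $\mu:B^\vee\to B$ with $\mu\lambda=e\,\Id$ and $\lambda\mu=e\,\Id$. Then $\mu$ is $H$-equivariant as well. Define
\[\beta(x,z):=x-\mu(c(z)),\qquad\mathcal M:=\cN^e.\]
The morphism $\beta$ is equivariant for $S$ and for $H$, hence for $G$. Its fibre $D'_0$ is finite, so $\mathcal M$ is very ample on it. We thus have a gluing datum. The bundle $\mathcal M\otimes\beta^*M\otimes q^*M^{-1}$ is classified by $ec-\lambda\mu c=0$, so it is trivial. By Proposition \ref{pinch} (ii), the resulting variety $X$ is projective.

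It remains to check the assumption of Proposition \ref{pinch} (i). We may assume $F=\overline F$. Let $\varphi\in\Phi$, put $\theta:=\rho\varphi$, and suppose that $\theta\beta$ factors through $q$. Then $\theta\mu c$ is constant, and evaluation at $z_0$ shows that it vanishes. By biduality, there is a homomorphism
\[\eta:B^\vee\lra B\qquad\text{with}\qquad\eta^\vee=\theta\mu.\]
The line bundle $(\eta\times\Id)^*\cN$ on $B^\vee\times\Delta$ is classified by $\eta^\vee c=0$, so it is trivial.

Form the fibre product $S\times_BB^\vee$, using $\rho$ and $\eta$, and let $S'$ be its largest anti-affine subgroup. It has projections $i:S'\to S$ and $p:S'\to B^\vee$, with $\rho i=\eta p$. The cokernel of $p$ is an abelian variety, and it is affine by (G1). So $p$ is faithfully flat. Its kernel $K'$ is identified, via $i$, with a subgroup of $K$.

Pull back a trivialisation of $(\eta\times\Id)^*\cN$ to $S'\times\Delta$. By the definition of $\cN$, we obtain a generating section of $\cO_{S'}\boxtimes\cN_0$ that is invariant under the diagonal action of $K'$. Since $\cO(S')=F$, we have
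\[H^0(S'\times\Delta,\cO_{S'}\boxtimes\cN_0)=H^0(\Delta,\cN_0).\]
So $\cN_0$ has a $K'$-invariant generator. As $K'$ acts trivially on $\Delta$, it acts trivially on all sections of $\cN_0$. By the choice of $(\Delta,\cN_0)$, the group $K'$ is finite. Hence $S'$ is an abelian variety, and $i(S')\subset A$.

By Lemma \ref{trivialonA}, we get $\theta\eta p=\rho(\varphi\rho)i=0$, so that $\theta\eta=0$. Therefore
\[\lambda_{\eta^*M}=\eta^\vee\lambda\eta=\theta\mu\lambda\eta=e\,\theta\eta=0.\]
Since $M$ is ample, this forces $\eta=0$. Then $\theta\mu=0$, so $\theta=0$, and finally $\varphi=0$. Proposition \ref{pinch} (i) gives $G\simeq\AAut(X)$, which completes the proof of Theorem \ref{main2}.

\begin{thebibliography}{MO}

\bibitem[BB]{BB} J. Blanc, M. Brion, \emph{Abelian varieties as automorphism groups of smooth projective varieties in arbitrary characteristics}, Ann. Fac. Sci. Toulouse Math. 32 (2023), 607--622.

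\bibitem[B1]{B1} M. Brion, \emph{Anti-affine algebraic groups}, J. Algebra 321 (2009), 934--952.

\bibitem[B2]{B2} M. Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in Symmetry and spaces, Progr. Math. 278 (2010), 1--20.

\bibitem[B3]{B3} M. Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. 279 (2015), 135--153.

\bibitem[B4]{B4} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94 (2017), 53--126.

\bibitem[B5]{B5} M. Brion, \emph{Automorphism groups of almost homogeneous varieties}, arXiv:1810.09115.

\bibitem[BS]{BS} M. Brion, S. Schr\"oer, \emph{The inverse Galois problem for connected algebraic groups}, arXiv:2205.08117.

\bibitem[Fe]{Fe} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France 131 (2003), 553--585.

\bibitem[F1]{F1} M. Florence, \emph{Realisation of abelian varieties as automorphism groups}, arXiv:2102.02581.

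\bibitem[F2]{F2} M. Florence, \emph{Realisation of linear algebraic groups as automorphism groups}, Doc. Math. 30 (2025), 1201--1230.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES 29 (1966), 63--94.

\bibitem[LM]{LM} D. Lombardo, A. Maffei, \emph{Abelian varieties as automorphism groups of smooth projective varieties}, Int. Math. Res. Not. (2020); arXiv:1801.02040.

\bibitem[Ma]{Ma} H. Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. 34 (1963), 151--155.

\bibitem[MO]{MO} H. Matsumura, F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. 4 (1967), 1--25.

\bibitem[P]{P} B. Poonen, \emph{Varieties without extra automorphisms I: curves}, Math. Res. Lett. 7 (2000), 67--76.

\bibitem[R]{R} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

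\end{thebibliography}

\end{document}
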